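\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\G}{\mathrm{G}}
\newcommand{\bK}{\mathcal{K}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\Cm}{\mathrm{C}}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\dt}{\mathrm{d}_\delta}
\newcommand{\Fl}{\mathbb{F}_\ell}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{liplem}{The Lipschitz Lemma}
\newtheorem*{translem}{The Translation Lemma}
\newtheorem*{closelem}{The Closing Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Ends of Gordian graphs via Fox colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note concerns the large-scale geometry of Gordian graphs of knots. Answering a question of Gambaudo and Ghys, Miller showed that for rational moves, $\Cm(n)$-moves and $\Hm(n)$-moves, every connected component of the Gordian graph has exactly one end. We give one short, elementary proof for all three families. It reduces the theorem to finding a single Fox coloring of the tangle that defines the move, and it needs no branched covers, surgery or knot polynomials.
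\end{abstract}

\maketitle

\section*{Introduction}

A local move $\delta$ changes a knot inside a ball by exchanging one prescribed tangle for another. The basic example is the crossing change. The \emph{Gordian graph} $\G(\delta,\bK)$ has the set $\bK$ of all knots as its vertex set, and its edges join knots that differ by one $\delta$-move. Each connected component carries the path metric~$\dt$.

\medskip
Several global features of these graphs are known. For the crossing change, Gambaudo and Ghys~\cite{GG05} found quasi-isometrically embedded lattices of every rank. March\'e~\cite{Ma05} showed that no finite set separates this graph, and Miller, Malyutin and Alekseev~\cite{MMA25} extended this to induced locally finite subgraphs. Jabuka, Liu and Moore~\cite{JLM22} showed that the graph is not Gromov hyperbolic.

\medskip
Gambaudo and Ghys~\cite[p.~547]{GG05} asked what remains when a large ball is deleted. Following Miller~\cite{Mil22}, define the number of \emph{$\BU$-ends} of a connected graph $C$ as the supremum, over bounded vertex sets $V$, of the number of unbounded components of $C\setminus V$. Boundedness always refers to the metric of~$C$. Miller answered the question with the following three theorems.

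\begin{thm}[Rational moves]\label{thm1}
If $\delta$ is a rational move, then every component of $\G(\delta,\bK)$ has exactly one $\BU$-end.
\end{thm}

\begin{thm}[$\Cm(n)$-moves]\label{thm2}
If $n\ge1$, then every component of $\G(\Cm(n),\bK)$ has exactly one $\BU$-end.
\end{thm}

\begin{thm}[$\Hm(n)$-moves]\label{thm3}
If $n\ge2$, then every component of $\G(\Hm(n),\bK)$ has exactly one $\BU$-end.
\end{thm}

The last family starts at $n=2$, since an $\Hm(1)$-move would change nothing. We deduce all three theorems from one criterion. Let $O_m$ be the crossingless tangle whose strings join the boundary points $2i-1$ and $2i$, for $1\le i\le m$.

\begin{thm}[Coloring criterion]\label{thm4}
Let $\delta$ be the local move that exchanges $O_m$ and a tangle $T$. Suppose that some Fox coloring of $T$ modulo an odd prime has different values at the points $2i-1$ and $2i$ for some $i$. Then every component of $\G(\delta,\bK)$ has exactly one $\BU$-end.
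\end{thm}

The only earlier proof of Theorems~\ref{thm1}--\ref{thm3} known to us is that of~\cite{Mil22}. We keep its underlying idea, which is to get around a ball by adding many copies of a suitable knot $Q$. Our Translation Lemma is a version of Miller's Basic Lemma, valid for every local move. The simplification lies in the two inputs that this idea requires.

The first input is a lower bound for distances. In~\cite{Mil22} it comes from cyclic branched covers, the Montesinos trick and surgery on handlebodies. We translate a whole component at once, so that no explicit constant is needed, and a count of linear equations is enough. This is the Lipschitz Lemma, a crude form of estimates in~\cite{Wen37,HNT90,Prz98}.

The second input is the knot $Q$. In~\cite{Mil22} it is constructed separately for each family. Rational moves need a case analysis of two-bridge knots and their lens spaces. The $\Cm(n)$-moves need a recursion for Conway polynomials, which is transferred to homology through the Alexander polynomial. Here the Closing Lemma produces $Q$ in every case, without identifying it or computing its invariants.

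We have not seen the Closing Lemma or Theorem~\ref{thm4} elsewhere, but their tools are familiar. Extending a coloring of a tangle to a knot appears in an observation of Silver~\cite[\S13]{Kre99}. For the adjustment of boundary colors by braiding, see~\cite{NNSW26}. The coloring that we use for rational tangles is that of Kauffman and Lambropoulou~\cite{KL04}.

\section*{Structure of the paper}

Section~\ref{sec:prelim} fixes conventions on tangles and connected sums.

Section~\ref{sec:local} describes the three families of moves.

Section~\ref{sec:fox} reviews Fox colorings and proves the Lipschitz Lemma.

Section~\ref{sec:main} proves the Translation Lemma, the Closing Lemma and the theorems.

\section{Preliminaries}\label{sec:prelim}

This section collects our conventions. Knots are tame, unoriented, and taken up to isotopy in $S^3$. The unknot is denoted by $\U$. An \emph{$m$-tangle} consists of $m$ disjoint arcs, called strings, properly embedded in a ball. We draw it in a disk and number its endpoints $1,\dots,2m$ in cyclic order. The endpoints $2i-1$ and $2i$ form the \emph{$i$-th pair}.

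\begin{definition}[local move]
A \emph{pattern} $\delta$ consists of two tangles in the same ball with the same endpoints. Two knots \emph{differ by a $\delta$-move} if they have representatives that agree outside the ball and meet it in these two tangles, in either order.
\end{definition}

Two unoriented knots $K$ and $J$ may have two different connected sums. The sum $K\#J$ is unique if $J$ is \emph{invertible}, that is, isotopic to its reverse once it is oriented. The next fact is the one-edge case of the Path Shifting Lemma of~\cite{Mil22}.

\begin{lemma}[Carrying a summand]\label{lem:sum}
If $K$ and $K'$ differ by a $\delta$-move, then every connected sum of $K$ and $J$ differs by a $\delta$-move from some connected sum of $K'$ and $J$.
\end{lemma}

\begin{proof}
Make the summand $J$ small and slide it along $K$ until it lies outside the ball of the move. Then perform the move.
\end{proof}

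\section{Local moves}\label{sec:local}

This section presents each of the three families by patterns of the form $(O_m,T)$.

\begin{definition}[rational move]\label{def:rat}
Number four endpoints clockwise from the upper left, so that $O_2$ is the horizontal tangle $[0]$. A \emph{rational tangle} is obtained from $[0]$ by successive half-twists of the two right endpoints or of the two lower endpoints. A \emph{rational move} has pattern $([0],T)$, where $T\ne[0]$ is rational.
\end{definition}

The \emph{fraction} $p/q$ of a rational tangle is computed from the starting value $(p,q)=(0,1)$. A half-twist on the right replaces $p$ by $p\pm q$, and one at the bottom replaces $q$ by $q\pm p$. We take the plus sign when the overstrand runs from upper left to lower right. By Conway's classification (see~\cite{KL04}), the fraction determines the tangle. In particular, $p\ne0$ if $T\ne[0]$.

\begin{figure}[ht]
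\centering
\begin{tikzpicture}[thick,ov/.style={preaction={draw,white,line width=4pt}}]
\draw (0,-2.6)--(0,0.17)--(1.7,0.17)--(1.7,-0.17)--(0.4,-0.17)--(0.4,-2.6);
\foreach \a/\h in {1/0.5,3/1.1,5/1.7}{
  \draw (\a+0.9,-2.6)--(\a+0.9,-\h-0.3)--(\a,-\h-0.3)--(\a,\h+0.3)
    --(\a+2.7,\h+0.3)--(\a+2.7,\h)--(\a+0.3,\h)--(\a+0.3,-\h)
    --(\a+2.7,-\h)--(\a+2.7,-\h-0.3)--(\a+1.3,-\h-0.3)--(\a+1.3,-2.6);}
\draw (7,-2.6)--(7,2.3)--(8.1,2.3)--(8.1,-2.6);
\foreach \x/\h in {3/0.5,3.3/0.5,5/1.1,5.3/1.1,7/1.7}{
  \foreach \s in {1,-1}{
    \draw[ov] (\x,{\s*(\h+0.18)})--(\x,{\s*(\h+0.42)});
    \draw[ov] (\x-0.12,{\s*\h})--(\x+0.12,{\s*\h});}}
\foreach \x in {1,1.3}{
  \draw[ov] (\x-0.12,0.17)--(\x+0.12,0.17);
  \draw[ov] (\x,-0.29)--(\x,-0.05);}
\draw[thin,dashed] (-0.4,-2.6)--(8.5,-2.6);
\foreach \a/\h/\col in {1/0.5/2,3/1.1/4,5/1.7/8}{
  \node at (\a+1.1,\h+0.15) {\scriptsize $0$};
  \node at (\a+0.6,-\h-0.15) {\scriptsize $\col$};}
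\node[left] at (0,-1) {\scriptsize $1$};
\node[right] at (7,-2.4) {\scriptsize $16$};
\node[right] at (8.1,-2.4) {\scriptsize $0$};
\foreach \x/\num in {0.2/0,2.1/1,4.1/2,6.1/3,7.55/4}{
  \node[below] at (\x,-2.6) {$R_{\num}$};}
\end{tikzpicture}
\caption{The tangle $M_4$, with the colors used in the proof of Theorem~\ref{thm2}.}
\label{fig:chain}
\end{figure}

\begin{definition}[$\Cm(n)$-move (\cite{Hab00})]\label{def:cn}
The $\Cm(1)$-move is the crossing change, that is, the rational move with fraction $2/1$. For $n\ge2$, take flat strips $S_1,\dots,S_{n-1}$ shaped like $\sqsubset$, each with a vertical \emph{back} and two \emph{arms}. Put $R_i=\partial S_i$, and add two circles $R_0$ and $R_n$. Read from top to bottom, the crossings are as follows:
\begin{itemize}
\item the back of $S_1$ passes under and then over $R_0$;
\item for $2\le i\le n$, the back of $S_i$ (or a strand of $R_n$, if $i=n$) passes over, under, under and over the four edges of the arms of $S_{i-1}$.
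\end{itemize}
Opening every $R_i$ at the bottom, as in Figure~\ref{fig:chain}, gives a tangle $M_n$. The \emph{$\Cm(n)$-move} has pattern $(O_{n+1},M_n)$.
\end{definition}

This is the standard description of the move as a band sum with Milnor's link $R_0\cup\dots\cup R_n$. For its agreement with the other usual pictures, see \cite[\S2.1]{MY08} and \cite[Sublemmas~3.1 and~3.2]{TY02}.

\begin{definition}[$\Hm(n)$-move (\cite{HNT90})]\label{def:hn}
For $n\ge2$, the \emph{$\Hm(n)$-move} exchanges $O_n$ and the crossingless tangle whose strings join $2i$ to $2i+1$, with indices modulo $2n$.
\end{definition}

\section{Fox colorings}\label{sec:fox}

This section contains everything that we need about colorings; see also~\cite{Prz98}. Fix an odd prime $\ell$.

\begin{definition}[coloring, defect]
A \emph{coloring} of a diagram labels its arcs by elements of $\Fl$ so that a strand of color $x$ has color $2y-x$ after passing under an arc of color $y$. If a colored tangle has colors $x_1,\dots,x_{2m}$ at its endpoints, we call $d_i=x_{2i}-x_{2i-1}$ the \emph{defect} of the $i$-th pair.
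\end{definition}

The colorings of a diagram form a vector space that contains the constants. A Reidemeister move induces an isomorphism of these spaces and changes no color outside its disk. Hence
\[
c(K)=\dim\{\text{colorings of a diagram of }K\}-1\ \ge\ 0
\]
is a knot invariant. It is positive exactly when $K$ has a nonconstant coloring.

\begin{lemma}[Standard properties]\label{lem:col}
\leavevmode
\begin{enumerate}
\item[(a)] A half-twist of two neighboring endpoints with colors $x,y$ adds $y-x$ to both colors, or subtracts it from both, according to the direction of the twist.
\item[(b)] The defects of a colored tangle sum to zero.
\item[(c)] The invariant $c$ is additive under connected sum.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The new colors are $(y,2y-x)$ or $(2x-y,x)$.

(b) As in~\cite{Prz98}, add a small colored circle and enlarge it beneath the diagram until it runs along the boundary. On one circuit its color changes by $2\sum d_i$, so this sum is zero.

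(c) By (b), the two ends of a colored $1$-tangle have the same color. A coloring of a connected sum is therefore a pair of colorings of the summands that agree on the two arcs being joined.
\end{proof}

\begin{liplem}
For every local move $\delta$ there is a constant $a$ such that one $\delta$-move changes $c$ by at most $a$. In particular, $c$ is bounded on bounded subsets of $\G(\delta,\bK)$.
\end{liplem}

\begin{proof}
Fix diagrams of the two tangles of $\delta$, each with at most $a$ arcs. Two knots that differ by the move have diagrams that agree outside a disk and show these fixed diagrams inside it. The colorings that vanish inside the disk form the same space for both knots. This space has codimension at most $a$ in each of the two coloring spaces.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:main}

This section first shows that one suitable knot forces a single end, and then obtains such a knot from a colored tangle.

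\begin{translem}
Let $\delta$ be a local move. Suppose that the component of $\U$ in $\G(\delta,\bK)$ contains a knot $Q$ with $c(Q)\ge1$. Then every component of $\G(\delta,\bK)$ has exactly one $\BU$-end.
\end{translem}

\begin{proof}
Let $C$ be a component, and let $V\subset C$ be bounded. By the Lipschitz Lemma, there is $N\ge1$ such that $c<2N$ on $V$. Orient $Q$, and let $J$ be the sum of $N$ copies of $Q$ and $N$ copies of its reverse. Then $J$ is invertible, so the map $K\mapsto K\#J$ is well defined. By Lemma~\ref{lem:sum}, this map sends paths to paths. The same lemma lets us untie the $2N$ summands one at a time, so
\[
\dt(K,K\#J)\le s:=2N\,\dt(Q,\U)\qquad\text{for every }K.
\]

Thus $C\#J=\{K\#J: K\in C\}$ is a connected subset of $C$. It misses $V$, because $c(K\#J)\ge2N$. Let $Z$ be the component of $C\setminus V$ that contains it. The function $c$ is unbounded on the knots $K\#J\#\cdots\#J\in Z$, so $Z$ is unbounded.

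If $K\in C$ is farther than $s$ from $V$, then a shortest path from $K$ to $K\#J$ avoids $V$, and so $K\in Z$. Every other component of $C\setminus V$ therefore lies within distance $s$ of $V$ and is bounded.
\end{proof}

\begin{closelem}
Let $T$ be a colored $m$-tangle with a nonzero defect. Then there is a system of arcs outside the ball that completes $O_m$ to the unknot, and completes $T$ to a knot over which the coloring extends.
\end{closelem}

\begin{proof}
We use induction on $m$, noting that $m\ge2$ by Lemma~\ref{lem:col}(b). If some defect is zero, choose $i$ so that exactly one of $d_i,d_{i+1}$ is zero. Otherwise take $i=1$.

Of the pairs $i$ and $i+1$, twist one whose defect $d$ is nonzero. By Lemma~\ref{lem:col}(a), making $k$ half-twists in a suitable direction adds $kd$ to both of its colors and preserves all defects. Choose $k$ so that the endpoints $2i$ and $2i+1$ get the same color. Since $\ell$ is odd, replacing $k$ by $k+\ell$ keeps the colors and interchanges the two twisted ends. We may therefore also assume that the endpoints $2i$ and $2i+1$ lie on different strings.

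Join these two endpoints by a short arc. The result is a colored $(m-1)$-tangle $T'$, in which the old endpoints $2i-1$ and $2i+2$ form a pair of defect $d_i+d_{i+1}$. The same twists and arc turn $O_m$ into $O_{m-1}$, because there the twists are only kinks in one string.

If $m=2$, the remaining pair has defect zero by Lemma~\ref{lem:col}(b), and we finish by joining its endpoints. If $m>2$, then $T'$ still has a nonzero defect: that of the new pair if some defect of $T$ was zero, and that of any untouched pair otherwise. The induction hypothesis then applies to~$T'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
The Closing Lemma gives a knot $Q$ that differs from $\U$ by one $\delta$-move and has a nonconstant coloring. Apply the Translation Lemma.
\end{proof}

It remains to exhibit a nonzero defect for each family.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Color the upper string of $[0]$ by $1$ and the lower string by $0$, and carry these colors through the half-twists that build $T$. The equalities
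\[
x_2-x_1=x_3-x_4=p,\qquad x_2-x_3=q
\]
hold at the start. They persist by Lemma~\ref{lem:col}(a), since a half-twist on the right adds $\pm q$ to $x_2,x_3$, and one at the bottom adds $\mp p$ to $x_3,x_4$. Hence $d_1=p$. As $T\ne[0]$, the integer $p$ is nonzero, and Theorem~\ref{thm4} applies with any odd prime $\ell\nmid p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The case $n=1$ belongs to Theorem~\ref{thm1}. Let $n\ge2$ and $\ell=3$. Give $R_0$ the color $1$. Give the top of $R_n$ and both edges of every upper arm the color $0$, and give both edges of the lower arm of $S_i$ the color $2^i$; see Figure~\ref{fig:chain}. We check that these values determine a coloring of $M_n$.

On its way down, the back of $S_i$ (or $R_n$, if $i=n$) passes under an arc of color $0$ and then under an arc of color $2^{i-1}$. For $i=1$ only the second arc is present. So its color changes from $0$ to $2^i$, as required.

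At all other crossings, some $R_{i-1}$ passes under $R_i$. If $i<n$, it passes under two equally colored edges in succession, so it regains its color after the short arc between them. If $i=n$, the upper crossing involves only the color $0$. The lower crossing leads directly to an endpoint of $R_{n-1}$, and we give this terminal arc the color that the crossing prescribes.

The ends of $R_n$ have colors $2^n$ and $0$, so Theorem~\ref{thm4} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Take $\ell=3$. Color the string that joins the endpoints $2$ and $3$ by $1$, and all other strings by $0$. Then $d_1=1$, so Theorem~\ref{thm4} applies.
\end{proof}

\begin{remark}
The hypothesis of the Translation Lemma depends only on the equivalence relation that $\delta$ generates. Theorem~\ref{thm2} therefore holds for every local move that generates $C_n$-equivalence, whichever picture is taken as the definition.
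\end{remark}

\begin{remark}
Miller~\cite[Theorem~4]{Mil22} also has a separate result on deleting a \emph{finite} set $X$, for moves under which $\U$ has infinitely many neighbors. His argument is already short, and we claim no simplification of it. One chooses a neighbor $Q$ of $\U$ that is not a summand of any knot in $X$. By Lemma~\ref{lem:sum}, two vertices of a component $C$ that lie outside $X$ are then joined through knots with summand $Q$. Hence $C\setminus X$ is connected and nonempty for every finite $X$, and so it is infinite. It is unbounded whenever $C$ is, in particular for all the moves treated above.
\end{remark}

\end{document}
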